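\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}

\title{Private Two-Sample Testing of Smooth Densities:\\ Sharp Rates in Every $L_p$ Norm and at Every Error Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

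\begin{abstract}
We determine the minimax separation radius for testing equality of two H\"older densities under central $(\varepsilon,\delta)$-differential privacy, in $L_p$ distance for every $1\le p\le\infty$. The upper and lower bounds match up to constants that do not depend on the sample sizes, the privacy parameters or the two error probabilities. The case $p=1$, $\delta=0$ with fixed error probabilities is the four-term rate of Kim (2026). In general the radius is the largest of six terms. Privacy enters through a single quantity, the number of records that must change before a private test can reverse its decision. For $p>1$ the linear privacy barrier is replaced by a larger one, caused by a single narrow bump. At one critical value of $p$ a logarithmic factor appears, and we find its exact power. For $p\le2$ we also obtain the sharp rate over Besov balls $B^s_{q,\infty}$ with $q\ge p$, together with a test that adapts to $s$ and $q$ at an iterated-logarithmic cost.
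\end{abstract}

\section{Introduction}

A two-sample test applied to sensitive records should reveal little about any one record. In the central model of differential privacy (DP), a curator sees all the data and only the decision is constrained. \citet{Kim2026} found how far apart two H\"older densities must be for such a test to succeed, when the distance is $L_1$, the privacy is pure and the error probabilities are constants.

Each of these three restrictions leaves out cases of interest. The $L_1$ distance gives little weight to a large discrepancy on a small region, and small regions are where privacy matters most, because they contain few records. Error probabilities must be small whenever many hypotheses are tested. Approximate DP is widely used, and its advantage over pure DP shows up when the error probabilities are small. We remove all three restrictions at once.

\subsection{Problem Setup and Rate Preview}

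We observe independent samples of sizes $N_X$ and $N_Y$ from densities $f$ and $g$ on $[0,1]^d$ with H\"older smoothness $s$, and put $N=N_X\wedge N_Y$. The hypotheses are
\[
H_0:\ f=g\qquad\text{versus}\qquad H_1:\ \|f-g\|_p\ge r .
\]
For $p=1$, $\varepsilon$-DP tests, fixed error probabilities and $N\varepsilon\ge1$, the minimax radius is of order \citep{Kim2026}
\begin{equation}\label{eq:kim}
N^{-2s/(4s+d)}\vee(N\sqrt\varepsilon)^{-2s/(2s+d)}\vee(N^{3/2}\varepsilon)^{-2s/(4s+d)}\vee(N\varepsilon)^{-1}.
\end{equation}
We show that for general $p$ the two middle terms are unchanged, while the last becomes
\[
(N\varepsilon)^{-(s+d/p)/(s+d)} .
\]
The first term is unchanged for $p<p_*:=2+d/(2s)$. It gains the factor $(\log N)^{1/(2p)}$ at $p=p_*$, and it has a different exponent for $p>p_*$. Theorem~\ref{thm:main} gives the full rate, including its dependence on $\delta$ and on the error probabilities.

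\subsection{Contributions}

\begin{itemize}
\item We find the minimax radius over H\"older classes for all $p\in[1,\infty]$, all $(\varepsilon,\delta)$ and all error levels whose sum is bounded away from one (Theorem~\ref{thm:main}). There are no logarithmic gaps and no excluded exponents.
\item We construct tests that attain it. They combine a truncated $p$-th power statistic at one resolution with clipped quadratic statistics at finer resolutions. They require only that $f$ and $g$ be bounded and that $f-g$ be smooth.
\item We prove the matching lower bounds. One prior on the dyadic tree gives the dense, sparse and critical statistical terms. It controls the Kullback--Leibler divergence in both directions, which is needed when the two error levels are very different.
\item For $p\le2$ we find the rate over Besov balls with integrability $q\ge p$ (Theorem~\ref{thm:besov}), and we give one test that adapts to all $s$ and $q$ (Theorem~\ref{thm:adapt}). Adaptation over Sobolev and Besov classes was raised as an open direction by \citet{Kim2026}.
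\end{itemize}

\subsection{Related Work}

\noindent\textbf{Nonprivate smooth testing.}
The rates without privacy go back to \citet{Ingster1993}; see \citet{ACPS2018} and \citet{CC2021} for multivariate densities. The change from dense to sparse alternatives at $p_*$, and the sup-norm rate, belong to the Gaussian white-noise theory of \citet{IS2003}. We do not claim those exponents as new. The iterated-logarithmic price of adaptation is due to \citet{Spokoiny1996}.

\medskip\noindent\textbf{Private discrete testing.}
Sharp $\ell_1$ rates at constant error are due to \citet{ASZ2018} and \citet{Zhang2021}. \citet{DGKPP2021} found the nonprivate dependence on the error probability, using a split-sample statistic of low sensitivity. Our statistics borrow that splitting. Clipping is a standard way to control sensitivity, for example in \citet{CKMSU2019}.

\medskip\noindent\textbf{Private tests for continuous data.}
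The closest work is \citet{Kim2026}. From it we take the binning approach, the outline of the three private lower bounds, and the observation that maximizing over resolutions costs no privacy. \citet{KS2026} give $L_2$ upper bounds over Sobolev balls for a private kernel test. The latest version of their paper adds a lower bound that matches in the high-privacy regime when $s\ge d/2$. That regime corresponds to the last term of Theorem~\ref{thm:besov} at $p=q=2$; our theorem covers every regime and every $s$, on the cube. \citet{CCV2024} obtain $L_2$ rates up to logarithms in a federated white-noise model. \citet{LKP2026} treat Wasserstein separation, and show by a multiscale construction that a logarithm is needed at a critical parameter of that problem.

\medskip\noindent\textbf{Calibration and coupling.}
Our calibration is close to the optimal binomial tests of \citet{AS2018}, and it reflects the link between privacy and robustness studied by \citet{AUZ2023}. Our private lower bounds sharpen the coupling method of \citet{ASZ2018} and use the transport inequality of \citet{Marton1986}, whose dual form is used by \citet{Kim2026}.

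\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the problem and Section~\ref{sec:results} states the rates. Sections~\ref{sec:ub} and~\ref{sec:lb} describe the tests and the lower bounds. Section~\ref{sec:adapt} treats adaptation, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendices.

\paragraph{Notation.}
The constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $(d,s,L,p,q)$ and on the number $\eta$ introduced below. We write $\Delta=f-g$, and $|A|$ for Lebesgue measure. Let $\cQ_j$ be the partition of $[0,1]^d$ into dyadic cubes of side $2^{-j}$, and put
\[
k_j=2^{jd},\qquad h_j=2^{-js},\qquad k_*=N^{d/(2s+d)},\qquad h_*=N^{-s/(2s+d)}=\sqrt{k_*/N}.
\]
The average of $\Delta$ over a cube $Q$ is $\bar\Delta_Q$. The function $\Delta_j$ equals $\bar\Delta_Q$ on each $Q\in\cQ_j$.

\section{Model and Minimax Formulation}\label{sec:model}

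\subsection{Smooth Two-Sample Model}

Fix $s>0$ and $L>1$. A function on $[0,1]^d$ belongs to $\cH_s^d(L)$ if its partial derivatives of order at most $\lceil s\rceil-1$ are bounded by $L$, and those of order $\lceil s\rceil-1$ are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $L$. Let $\cD_s^d(L)$ be the set of probability densities in $\cH_s^d(L)$. This is the class used by \citet{Kim2026}.

With $m=\lfloor s\rfloor+1$, the Besov norm is
\[
\|h\|_{B^s_{q,\infty}}=\|h\|_q+\sup_{v\ne0}|v|^{-s}\|\nabla_v^mh\|_q .
\]
Here $\nabla_v^m$ is the $m$-th difference with step $v$, and its norm is taken over the points where it is defined. Let $\cB^d_{s,q}(L)$ be the set of densities with $\|f\|_\infty\le L$ and $\|f\|_{B^s_{q,\infty}}\le L$.

\subsection{Differential Privacy}

Let $\varepsilon>0$ and $0\le\delta<1$. Two pooled datasets are neighbors if they differ in one record. A test is described by its rejection probability $\varphi$, a function of the dataset. It is $(\varepsilon,\delta)$-DP if both $\psi=\varphi$ and $\psi=1-\varphi$ satisfy $\psi(\mathbf x')\le e^\varepsilon\psi(\mathbf x)+\delta$ for all neighbors $\mathbf x,\mathbf x'$. Equivalently,
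\begin{equation}\label{eq:dp}
\psi(\mathbf x')+\delta_*\le e^\varepsilon\{\psi(\mathbf x)+\delta_*\},\qquad \delta_*:=\frac{\delta}{e^\varepsilon-1}.
\end{equation}
The sensitivity of a statistic is its largest change between neighbors, over all values of any auxiliary randomness.

\subsection{Minimax Separation Radius}

Fix $\eta\in(0,1)$ and let $\gamma,\beta>0$ satisfy $\gamma+\beta\le1-\eta$. The radius $r_p^*$ is the infimum of those $r$ for which some $(\varepsilon,\delta)$-DP test has both of the following properties:
\begin{itemize}
\item its type~I error is at most $\gamma$ whenever $f=g\in\cD_s^d(L)$;
\item its type~II error is at most $\beta$ whenever $f,g\in\cD_s^d(L)$ and $\|f-g\|_p\ge r$.
\end{itemize}
Define $r^*_{p,q}$ in the same way with $\cB^d_{s,q}(L)$ in place of $\cD_s^d(L)$.

The four parameters $(\gamma,\beta,\varepsilon,\delta)$ will enter only through
\begin{equation}\label{eq:tR}
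t:=1+\log\frac1\omega,\qquad R:=\frac1\varepsilon\log\frac{1+\delta_*}{\omega+\delta_*},\qquad\text{where }\omega:=\gamma\wedge\beta\le\tfrac12 .
\end{equation}
By \eqref{eq:dp}, about $R$ records must change to raise a rejection probability from $\omega$ to a value near one. For pure DP, $R=\log(1/\omega)/\varepsilon$. For $\varepsilon\le1$,
\begin{equation}\label{eq:Rsimple}
R\asymp\frac1\varepsilon\log\Bigl(1+\frac{\varepsilon}{\delta+\varepsilon\omega}\Bigr).
\end{equation}

\section{Main Results}\label{sec:results}

\subsection{Minimax Rate in Every $L_p$ Norm}

Recall that $p_*=2+d/(2s)$. Put $\ell=\log(eN)$ if $p=p_*$, and $\ell=1$ otherwise. Define three statistical terms and three privacy terms:
\begin{align*}
\rho_1&=\Bigl(\frac{\sqrt{t\ell}}{N}\Bigr)^{\frac{2s}{4s+d}},&
\rho_2&=t^{\frac1{2p}}\,N^{-\frac{s+d/(2p)}{2s+d}},&
\rho_3&=\Bigl(\frac tN\Bigr)^{\frac12\wedge\frac{s+d/p}{2s+d}},\\
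\rho_4&=\Bigl(\frac R{N^2}\Bigr)^{\frac s{2s+d}},&
\rho_5&=\Bigl(\frac R{N^{3/2}}\Bigr)^{\frac{2s}{4s+d}},&
\rho_6&=\Bigl(\frac RN\Bigr)^{\frac{s+d/p}{s+d}}.
\end{align*}
For $p=\infty$, read $1/p=0$ and replace $\rho_2$ by $\{\log(eN)/N\}^{s/(2s+d)}$.

\begin{theorem}[Minimax radius over H\"older classes]\label{thm:main}
Let $1\le p\le\infty$. For all $N_X,N_Y\ge1$, $\varepsilon>0$, $\delta\in[0,1)$ and $\gamma+\beta\le1-\eta$,
\[
r_p^*\asymp1\wedge\max\{\rho_1,\rho_2,\rho_3,\rho_4,\rho_5,\rho_6\},
\]
with constants depending only on $(d,s,L,p,\eta)$. The upper bound holds over the larger class of pairs with $f,g\le L$ and $f-g\in\cH_s^d(2L)$.
\end{theorem}

The proof is in Appendices~\ref{app:upper} and~\ref{app:lower}. Taking $p=1$, $\delta=0$ and fixed $\gamma,\beta$ gives \eqref{eq:kim}. The theorem is already stronger at $p=1$, because it gives the exact dependence on the error levels and on $\delta$. For instance, by \eqref{eq:Rsimple}, when $\delta<\varepsilon\le1$ the privacy terms stop growing once $\omega$ falls below $\delta/\varepsilon$.

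\subsection{Privacy Phase Transition}

\begin{corollary}[Fixed error levels]\label{cor:phase}
Fix $\gamma$ and $\beta$. Let $\varepsilon\le1$, $\xi=\varepsilon+\delta$, $N\ge2$ and $N\xi\ge1$. For $p<\infty$,
\[
r_p^*\asymp a_{N,p}\vee(N\sqrt\xi)^{-\frac{2s}{2s+d}}\vee(N^{3/2}\xi)^{-\frac{2s}{4s+d}}\vee(N\xi)^{-\frac{s+d/p}{s+d}},
\]
where
\[
a_{N,p}=\begin{cases}N^{-2s/(4s+d)},&p<p_*,\\ (\sqrt{\log N}/N)^{1/p},&p=p_*,\\ N^{-(s+d/(2p))/(2s+d)},&p>p_*.\end{cases}
\]
For $p=\infty$,
\[
r_\infty^*\asymp(\log N/N)^{s/(2s+d)}\vee(N\xi)^{-s/(s+d)}.
\]
Here the constants may also depend on $\gamma$ and $\beta$.
\end{corollary}

\begin{proof}
We have $t\asymp1$, and $R\asymp1/\xi$ by \eqref{eq:Rsimple}. Comparing exponents gives $\rho_3\lesssim\rho_2$, and shows that $\rho_2$ has a smaller exponent than $\rho_1$ exactly when $p>p_*$. For $p=\infty$, the upper bound in Appendix~\ref{app:upper} uses only $\rho_2$, $\rho_3$ and $\rho_6$.
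\end{proof}

Without privacy, all norms with $p<p_*$ have the same rate at fixed error levels. Strong privacy separates them. For example, take $s=d=1$ and $\delta=0$. The $L_1$ rate has three phases, and privacy first matters at $\varepsilon\asymp N^{-1/2}$. The $L_2$ rate is $N^{-2/5}\vee(N\varepsilon)^{-3/4}$, which has two phases, and privacy first matters at $\varepsilon\asymp N^{-7/15}$. Note also that in sup-norm the privacy term has no logarithm, although the location of the discrepancy is unknown.

\subsection{Besov Classes}

\begin{theorem}[Minimax radius over Besov classes]\label{thm:besov}
Let $1\le p\le2$, $p\le q\le\infty$ and $s>0$, and put $s'=\max\{s-d/q,0\}$. For the same range of parameters as in Theorem~\ref{thm:main},
\begin{equation}\label{eq:besov}
r^*_{p,q}\asymp1\wedge\max\Bigl\{\rho_1,\ \sqrt{t/N},\ \rho_4,\ \rho_5,\ (R/N)^{\frac{s'+d/p}{s'+d}}\Bigr\}.
\end{equation}
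For $q=2$ the same rate holds over bounded densities in a ball of the Sobolev space $W^{s,2}$, provided the ball contains the uniform density in its interior.
\end{theorem}

The proof is in Appendix~\ref{app:besov}. For $p=1$ the last term is $R/N$ for every $q$. So the rate \eqref{eq:kim} is attained over bounded densities in $B^s_{1,\infty}$, a much larger class than the H\"older ball.

\section{Upper Bounds}\label{sec:ub}

Throughout this section $f,g\le L$. The constants in Propositions~\ref{prop:U} and~\ref{prop:V} depend only on $(p,L)$.

\subsection{Calibration and Sample Splitting}

Let $\Lambda(u)=\log\{(u+\delta_*)/(1-u+\delta_*)\}$. This function is increasing and satisfies $\Lambda(1-u)=-\Lambda(u)$.

\begin{proposition}[Private calibration]\label{prop:cal}
Let $T$ have sensitivity at most $1/(4R)$, and let $\widetilde T$ be $T$ clipped to $[0,1]$. The test with rejection probability
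\[
\varphi=\Lambda^{-1}\bigl((2\widetilde T-1)\Lambda(1-\omega/2)\bigr)
\]
is $(\varepsilon,\delta)$-DP. It has $\varphi=\omega/2$ when $T\le0$, and $\varphi=1-\omega/2$ when $T\ge1$.
\end{proposition}

The proof is in Appendix~\ref{app:cal}.

Put $n=N/4$. Draw four independent $\mathrm{Poisson}(n)$ numbers and cap them at $\lfloor N/2\rfloor$. Use them as the sizes of two disjoint blocks of $X$-records and two disjoint blocks of $Y$-records. For a cube $Q$, let $D_Q$ be the count of the first $X$-block in $Q$ minus the count of the first $Y$-block. Define $D_Q'$ from the second blocks.

A cap is exceeded with probability at most $4e^{-cN}$, which is at most $\omega/4$ when $t/N$ is small. We therefore compute all probabilities in the uncapped model. There $D$ and $D'$ are independent copies, and disjoint cubes are independent. For $Q\in\cQ_j$, the variable $D_Q$ is a difference of independent Poisson variables, with
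\[
\E D_Q=\lambda_j\bar\Delta_Q,\qquad \Var D_Q\le2L\lambda_j,\qquad\text{where }\lambda_j:=n/k_j .
\]
We write $\nu_j:=\lambda_j^{-1/2}$ for the noise level of one cell.

By Proposition~\ref{prop:cal}, it now suffices to find a statistic $T$ such that
\begin{equation}\label{eq:goal}
\text{sensitivity}\le\frac1{4R},\qquad \Pbb_{H_0}(T>0)\le\frac\omega4,\qquad \Pbb_{H_1}(T<1)\le\frac\omega4 .
\end{equation}

\subsection{Two Histogram Statistics}

The first statistic detects cells whose signal is above the noise level. For $1\le p<\infty$ and a truncation level $y$, let
\[
U_{j,y}=\frac1{k_j}\sum_{Q\in\cQ_j}\sgn(D_QD_Q')\Bigl(\frac{|D_Q|}{\lambda_j}\wedge\frac{|D'_Q|}{\lambda_j}\wedge y\Bigr)^p .
\]

\begin{proposition}[Truncated power statistic]\label{prop:U}
There is a constant $z_0\ge1$ with the following property. Let $z_0\nu_j\le y\le1$ and $1\le\tau\le k_j$, and put
\[
I_{j,y}=\int(|\Delta_j|\wedge y)^p\,\one\{|\Delta_j|\ge z_0\nu_j\},\qquad
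\mathcal E=\nu_j^p\sqrt{\tau/k_j}+\one\{p>2\}\frac{\tau y^{p-2}}n .
\]
Then $U_{j,y}$ has sensitivity at most $2py^{p-1}/n$, and $U_{j,y}\ge cI_{j,y}-C\mathcal E$ with probability at least $1-e^{-3\tau}$. If $f=g$, then $U_{j,y}\le C\mathcal E$ with probability at least $1-e^{-3\tau}$.
\end{proposition}

The second statistic collects signal below the noise level. Let $b_j=\lceil\sqrt{4L+2}\,(1+\sqrt{\lambda_j})\rceil$. For $Q\in\cQ_j$, let $A_Q$ and $A'_Q$ be $D_Q$ and $D'_Q$ clipped to $[-b_j,b_j]$. Put
\[
V_j=\frac{k_j}{n^2}\sum_{Q\in\cQ_j}A_QA_Q' .
\]

\begin{proposition}[Clipped quadratic statistic]\label{prop:V}
\begin{enumerate}[(i)]
\item The sensitivity of $V_j$ is at most $C(\sqrt{k_j}/n^{3/2}+k_j/n^2)$.
\item $\E V_j\ge\frac14\int(|\Delta_j|\wedge\nu_j)^2$, and $\E V_j=0$ if $f=g$.
\item If $W$ is the centered contribution to $V_j$ of any $a$ cubes, then $\log\E e^{\theta W}\le Ca\theta^2/n^2$ whenever $|\theta|(1/n+k_j/n^2)\le c$.
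\end{enumerate}
\end{proposition}

The proofs are in Appendices~\ref{app:U} and~\ref{app:V}.

\subsection{The Multiscale Test}

A feature of height $h_j$ in a H\"older function is visible at resolution $j$. The weight $h_j^{p-2}$ converts its contribution to $\int\Delta^2$ into its contribution to $\int|\Delta|^p$. For $p<\infty$ our test is therefore a calibration of
\[
U_{j_0,y}+V,\qquad V=\sum_{j=j_0}^{j_1}h_j^{p-2}V_j .
\]
The level $j_0$ has about $k_*\vee t$ cells, and $h_{j_1}$ is of the order of the target radius $r$. The truncation level $y=r^{s/(s+d/p)}$ is the height of a single bump with $L_p$ norm $r$.

For $p\ne p_*$, the fluctuations of the terms of $V$ form a geometric sequence. For $p=p_*$ they are all of the same size, and the sharp rate requires showing that they add in quadrature.

\begin{proposition}[Multiscale concentration]\label{prop:multi}
Put $J=j_1-j_0+1$ and $\kappa=k_{j_0}^{-1/2}+\sqrt{k_{j_1}}/n$. Each of the following holds with probability at least $1-e^{-3t}$.
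\begin{enumerate}[(i)]
\item $|V-\E V|\le C(\sqrt t+t\kappa)\sum_{j}h_j^{p-2}\sqrt{k_j}/n$.
\item If $p=p_*$, then $|V-\E V|\le\frac12\E V+C(\sqrt{tJ}+tJ^2\kappa)/n$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:multi}.

\section{Lower Bounds}\label{sec:lb}

\subsection{Reduction to Uniform Goodness-of-Fit}

Give the larger sample the uniform density and average the test over that sample. The result is a test on $N$ records that still satisfies \eqref{eq:dp}. Let $P_0$ be the law of $N$ uniform records. For a random perturbation $\Delta$ with $1+\Delta$ in the class, let $\bar P$ be the corresponding mixture of the laws of $N$ records with density $1+\Delta$. Write $d_H$ for Hamming distance.

\begin{lemma}[Two obstructions]\label{lem:obstruct}
There is $c_\eta>0$ such that the minimax radius is at least $r$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Pbb(\|\Delta\|_p<r)\le\eta\omega/2$, and $\KL(\bar P\|P_0)\vee\KL(P_0\|\bar P)<c_\eta t$.
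\item $\|\Delta\|_p\ge r$ almost surely, and some coupling of $P_0$ and $\bar P$ has $\E d_H<\eta^2R/4$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:obstruct}.

\subsection{Six Lower-Bound Mechanisms}

All our alternatives are sums of disjoint bumps. The three statistical terms correspond to three sparsity levels:
\begin{itemize}
\item $\rho_1$ comes from bumps in a constant fraction of the cells;
\item $\rho_2$ comes from about $\sqrt{tk_*}$ bumps of height $h_*$ at random places, or from one randomly placed bump when $p=\infty$;
\item $\rho_3$ comes from one bump at a known place.
\end{itemize}
At $p=p_*$, about $\log N$ resolutions are equally hard, and a prior that uses all of them gives the factor $\ell$. The next proposition covers the dense, sparse and critical constructions together.

\begin{proposition}[Tree prior]\label{prop:tree}
Let $p<\infty$, $i_0\le i_1$ and $k_{i_0}\ge k_*$. Let $\pi_{i_0},\dots,\pi_{i_1}\ge0$ have sum at most $1/2$, and put $S=\sum_j\pi_jh_j^p$. There is a constant $C_\eta\ge2$ such that $r_p^*\gtrsim S^{1/p}$ whenever
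\[
N^2\sum_j\frac{\pi_j^2h_j^4}{k_j}\le t\qquad\text{and}\qquad k_{i_0}h_{i_0}^{-p}S\ge C_\eta t .
\]
\end{proposition}

The proof is in Appendix~\ref{app:tree}.

The terms $\rho_4$ and $\rho_5$ both come from a randomly signed bump in every cell. One cellwise coupling gives both, according to whether a cell typically holds fewer or more than one record. The term $\rho_6$ comes from a single bump that affects fewer than $R$ records.

\section{Adaptivity to Unknown Smoothness}\label{sec:adapt}

For $p\le2$ a single resolution is enough, and the resulting test can be described without reference to smoothness.

\begin{proposition}[Single-resolution test]\label{prop:single}
Let $1\le p\le2$ and $f,g\le L$. There is $c_*=c_*(p,L)\in(0,1)$ with the following property. Suppose that $\tau\ge1$, $0<x\le y\le1$, $k=k_j\ge nx^2$, and
\begin{equation}\label{eq:adm}
\frac{\sqrt{\tau k}}n+R\Bigl(\frac{\sqrt k}{n^{3/2}}+\frac k{n^2}+\frac{y^{p-1}x^{2-p}}n\Bigr)\le c_*x^2 .
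\end{equation}
Then $\tau\le c_*n$, and there is a statistic $T_{j,x,y}$ with sensitivity at most $1/(4R)$ such that
\begin{itemize}
\item $\Pbb(T_{j,x,y}>0)\le2e^{-3\tau}$ if $f=g$;
\item $\Pbb(T_{j,x,y}<1)\le2e^{-3\tau}$ if $\int(|\Delta_j|\wedge y)^p\ge x^p$.
\end{itemize}
\end{proposition}

Maximizing over $(j,x,y)$ gives an adaptive test.

\begin{theorem}[Adaptive upper bound]\label{thm:adapt}
Let $1\le p\le2$. There is an $(\varepsilon,\delta)$-DP test, not depending on $s$ or $q$, with the following properties. Its type~I error is at most $\gamma$ whenever $f=g\le L$. For every $s>0$ and $q\ge p$, its type~II error is at most $\beta$ whenever $f,g\in\cB^d_{s,q}(L)$ and $\|f-g\|_p\ge C\tilde\rho$. Here $\tilde\rho$ is the maximum in \eqref{eq:besov} with $t$ replaced by $t+\log\log(e^eN)$ and $R$ unchanged.
\end{theorem}

The proofs are in Appendix~\ref{app:besov}. At fixed error levels the only loss is the factor $(\log\log N)^{s/(4s+d)}$ in $\rho_1$. \citet{Kim2026} shows that this factor is necessary for adaptation over an interval of H\"older classes in $L_1$, even without privacy. It is therefore necessary here too, once $L$ is large enough for the Besov balls to contain those classes.

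\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} settles the order of the separation radius over H\"older classes in all $L_p$ norms, jointly in the sample sizes, the privacy parameters and the error levels. Several questions remain.

For Besov classes we do not treat $p>2$ or $q<p$, and our adaptive test is limited to $p\le2$. Our thresholds depend on the density bound $L$ and on constants that we have not optimized, whereas the permutation test of \citet{Kim2026} is valid under every null distribution. A permutation version of our test would be useful in practice.

Finally, the lower bounds apply to shuffle protocols, since these are centrally private. \citet{BEGI2025} show that multi-message shuffle protocols can compute any function with statistical security. This suggests that a different phase diagram for shuffle privacy should be sought under a limit on communication or a requirement of robustness.

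\appendix

\section{Auxiliary Lemmas}

\subsection{Probabilistic Tools}

We use three standard facts; see \citet[Chapters 2 and 8]{BLM2013}. First, if $\log\E e^{\theta W}\le v\theta^2$ for $|\theta|\le1/b$, then for $\tau\ge1$
\begin{equation}\label{eq:subgamma}
\Pbb\{|W|>C(\sqrt{v\tau}+b\tau)\}\le e^{-3\tau}.
\end{equation}
Second, Bernstein's inequality for Poisson variables gives, for $Q\in\cQ_j$,
\begin{equation}\label{eq:poisson}
\Pbb(|D_Q-\E D_Q|\ge x)\le2\exp\{-x^2/(4L\lambda_j+x)\}.
\end{equation}
Third, by Marton's inequality, a product law $P$ on $a$ coordinates and any law $P'\ll P$ admit a coupling with
\begin{equation}\label{eq:marton}
\E d_H\le\sqrt{a\,\KL(P'\|P)/2}.
\end{equation}

\subsection{Deterministic Approximation}

Say that $\Delta$ has property $\mathsf A(s,q)$ if $\|\Delta\|_\infty\le L$ and, for each $j\ge0$, there is a function $P_j$ with $\|\Delta-P_j\|_q\le C2^{-js}$ that is a polynomial of bounded degree on each cube of $\cQ_j$.

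Under the assumptions of Theorem~\ref{thm:main}, Taylor's theorem gives $\mathsf A(s,\infty)$. If $f,g\in\cB^d_{s,q}(L)$, Whitney's estimate for piecewise polynomials \citep{DP1988} gives $\mathsf A(s,q)$, and hence $\mathsf A(s,p)$ for $p\le q$. In that case, equivalence of norms on polynomials gives $\|P_{j+1}-P_j\|_\infty\lesssim2^{jd/q}2^{-js}$. Summing this bound yields $\mathsf A(s',\infty)$ when $s'=s-d/q>0$.

The next lemma is a local form of the blockwise polynomial argument of \citet{ACPS2018} and \citet{Kim2026}.

\begin{lemma}[Binning and truncation]\label{lem:bin}
There are constants $m_0$, $C_0\ge1$ and $c_1\le1$ such that the following hold for $j\ge m_0$ and $p<\infty$.
\begin{enumerate}[(i)]
\item Under $\mathsf A(s,\infty)$, $\ |\{|\Delta|>C_0a\}|\le C\,|\{|\Delta_j|>a\}|$ for every $a\ge h_j$.
\item Under $\mathsf A(s,p)$, $\ \int(|\Delta|\wedge y)^p\le C\int(|\Delta_j|\wedge y)^p+Ch_j^p$ for every $y>0$.
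\item Under $\mathsf A(s,\infty)$, if $\|\Delta\|_p\ge r$ and $y=r^{s/(s+d/p)}$, then $\int(|\Delta|\wedge y)^p\ge c_1r^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Polynomials of bounded degree on the unit cube satisfy $\|\nabla P\|_\infty\le C\|P\|_\infty$. So there is $m_0$ such that, for each $B\in\cQ_{j-m_0}$, any such polynomial has $\sup_B|P|\le2\max_Q|\bar P_Q|$. The maximum is over the $2^{m_0d}$ cubes $Q\in\cQ_j$ inside $B$.

Apply this to $P=P_{j-m_0}$, and let $\Delta_j^*=\max_{Q\subset B}|\bar\Delta_Q|$ on $B$. Then, on $B$,
\[
|\Delta|\le2\Delta_j^*+E_j,\qquad E_j:=|\Delta-P|+\frac{2^{m_0d+1}}{|B|}\int_B|\Delta-P| .
\]
Under $\mathsf A(s,q)$ we have $\|E_j\|_q\lesssim h_j$. Also $|\{\Delta_j^*>a\}|\le2^{m_0d}|\{|\Delta_j|>a\}|$ for every $a$. Parts (i) and (ii) follow.

For (iii), let $H=\|\Delta\|_\infty$. If $H\le y$ there is nothing to prove. Otherwise take the least $j\ge m_0$ with $h_j\le H/(2C_0)$. Since $H\le L$, we have $h_j\gtrsim H$. By (i), some $Q\in\cQ_j$ has $|\bar\Delta_Q|>H/(2C_0)$. Since $|\Delta|\le H$, it follows that $|\Delta|\ge H/(4C_0)$ on a fraction at least $1/(4C_0)$ of $Q$. As $|Q|=h_j^{d/s}\gtrsim y^{d/s}$, the integral is $\gtrsim y^{p+d/s}=r^p$.
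\end{proof}

\subsection{Orthogonal Bumps}\label{app:bumps}

By \citet{Daub1988}, there is a nonzero $\psi\in C^m(\mathbb R)$ with integral zero, supported in $[0,2^a]$ for some integer $a$, such that the functions $\psi(2^jx-i)$, $i,j\in\mathbb Z$, are orthogonal. Let $\phi(x)$ be the multiple of $\prod_{l=1}^d\psi(2^ax_l)$ with $\|\phi\|_\infty=1$. For $Q\in\cQ_j$ with lower corner $x_Q$, put
\[
e_Q(x)=\alpha h_j\,\phi\bigl(2^j(x-x_Q)\bigr),
\]
where $\alpha\le1/2$ is a small constant.

Each $e_Q$ is supported in $Q$ and has integral zero. The $e_Q$ are orthogonal across all dyadic cubes. Moreover,
\[
\|e_Q\|_2^2\le\alpha^2h_j^2/k_j,\qquad \|e_Q\|_p=\alpha\|\phi\|_p\,h_jk_j^{-1/p}.
\]
By scaling, each $e_Q$ has H\"older norm at most $C\alpha$ on $\mathbb R^d$. Consider a signed sum $\Delta$ of bumps on disjoint cubes, possibly of different sizes. At any two points at most two of its terms contribute, so $\Delta$ also has H\"older norm at most $C\alpha$. For small $\alpha$, therefore, $1+\Delta\in\cD_s^d(L)$ and $1+\Delta\ge1/2$.

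\section{Proofs of Main Results}

\subsection{Proof of Proposition~\ref{prop:cal}}\label{app:cal}

Since $\omega\le1/2$,
\[
\frac{\omega+\delta_*}{\omega/2+\delta_*}\le\frac{2\omega+\delta_*}{\omega+\delta_*}\le\frac{1+\delta_*}{\omega+\delta_*}=e^{\varepsilon R}.
\]
Hence $\Lambda(1-\omega/2)\le2\varepsilon R$, and $\Lambda(\varphi)$ changes by at most $\varepsilon$ between neighbors. Now
\[
\Lambda(\varphi)-\Lambda(\varphi')=\log\frac{\varphi+\delta_*}{\varphi'+\delta_*}+\log\frac{1-\varphi'+\delta_*}{1-\varphi+\delta_*},
\]
and the two logarithms have the same sign. Each is therefore at most $\varepsilon$ in absolute value, which is \eqref{eq:dp}. Averaging over auxiliary randomness preserves \eqref{eq:dp}. The values of $\varphi$ at $T\le0$ and $T\ge1$ follow from the definition. \qed

\subsection{Proof of Proposition~\ref{prop:U}}\label{app:U}

We drop the index $j$. Replacing a record changes two counts by one each. For $b\le y$, the map $x\mapsto\sgn(x)(|x|\wedge b)^p$ is $py^{p-1}$-Lipschitz. This gives the sensitivity bound.

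Fix a cube. Put $Z=\nu D_Q$, $Z'=\nu D_Q'$, $z=\E Z=\bar\Delta_Q/\nu$ and $\zeta=y/\nu$. Then $z_0\le\zeta\le\sqrt\lambda$, and the cube contributes $\nu^p\Psi/k$ to $U$, where
\[
\Psi=\sgn(ZZ')(|Z|\wedge|Z'|\wedge\zeta)^p .
\]
By independence of $Z$ and $Z'$,
\[
\E\Psi=\int_0^\zeta pv^{p-1}\{\Pbb(Z>v)-\Pbb(Z<-v)\}^2\,dv\ge0,
\]
with equality when $f=g$.

Let $\xi=(|Z-z|\vee|Z'-z|)\wedge\zeta$. Since $\zeta\le\sqrt\lambda$, \eqref{eq:poisson} gives $\Pbb(\xi\ge v)\le4e^{-v^2/(4L+1)}$ for all $v\ge0$. Put $\theta_0=c(1\wedge\zeta^{2-p})$, so that $\theta_0\xi^p\le c(1+\xi^2)$. For $c$ small enough,
\begin{equation}\label{eq:xi}
\E\bigl[(1+\xi^{2p})\exp(2^p\theta_0\xi^p)\bigr]\le C_1 .
\end{equation}
Neither $c$ nor $C_1$ depends on $z_0$. Let $0\le\theta\le\theta_0$.

\emph{Cubes with $|z|\ge z_0$.} By symmetry assume $z>0$, and put $b=z\wedge\zeta\ge z_0$. If $\xi<b/2$, then $Z,Z'\ge b/2$, so $\Psi\ge(b/2)^p$. If $\Psi<0$, one of $Z,Z'$ is negative and is then closer to $0$ than to $z$, so $\Psi\ge-\xi^p$. In all cases, therefore,
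\[
\Psi\ge(b/2)^p-2\xi^p .
\]
By \eqref{eq:xi}, $\E e^{2\theta\xi^p}\le1+2C_1\theta$. Choose $z_0$ so that $(z_0/2)^p\ge4C_1$. Then
\[
\E e^{-\theta\Psi}\le\exp\{-\theta(b/2)^p/2\}.
\]

\emph{Cubes with $|z|<z_0$.} Here $|\Psi|\le2^p(z_0^p+\xi^p)$, so \eqref{eq:xi} gives $\E[\Psi^2e^{\theta_0|\Psi|}]\le C$. Since $\E\Psi\ge0$, we get $\E e^{-\theta\Psi}\le e^{C\theta^2}$. If $f=g$, then also $\E e^{\theta\Psi}\le e^{C\theta^2}$.

Multiply these bounds over the cubes and apply Chernoff's inequality with $\theta=\theta_0\wedge\sqrt{\tau/k}$. The resulting error in $\sum_Q\Psi$ is
\[
C\theta k+3\tau/\theta\lesssim\sqrt{\tau k}+\tau(1\vee\zeta^{p-2}).
\]
Finally, multiply by $\nu^p/k$, and use $\tau\le\sqrt{\tau k}$ and $\nu^2/k=1/n$. \qed

\subsection{Proof of Proposition~\ref{prop:V}}\label{app:V}

We drop the index $j$. Replacing a record changes $V_j$ by at most $2bk/n^2$, which gives (i).

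For (ii), note that $\E V_j=(k/n^2)\sum_Q(\E A_Q)^2$. Fix $Q$, and assume by symmetry that $\bar\Delta_Q\ge0$. Let $\mu=n\int_Qg\le L\lambda$. Let $D_x$ be a difference of independent Poisson variables with means $\mu+x$ and $\mu$, and let $F(x)$ be the mean of $D_x$ clipped to $[-b,b]$. Then $F(0)=0$ and
\[
F'(x)=\Pbb(-b\le D_x\le b-1)\ge0 .
\]
For $0\le x\le\sqrt\lambda$ we have $\E D_x^2=2\mu+x+x^2\le b^2/2$, so $F'(x)\ge1/2$. Hence
\[
\E A_Q=F(\lambda\bar\Delta_Q)\ge\tfrac12\lambda(\bar\Delta_Q\wedge\nu),
\]
with $\E A_Q=0$ if $\bar\Delta_Q=0$. This proves (ii).

For (iii), we have $\E A_Q^2\lesssim\lambda$. This follows from $A_Q^2\le b^2$ if $\lambda\ge1$, and from $\E D_Q^2\le2L\lambda+L^2\lambda^2$ if $\lambda<1$. So each summand of $V_j$ has second moment at most $C/n^2$ and is bounded by $C(1/n+k/n^2)$. The summands are independent, and Bernstein's moment generating function bound gives (iii). \qed

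\subsection{Proof of Proposition~\ref{prop:multi}}\label{app:multi}

Put $\sigma_j=h_j^{p-2}\sqrt{k_j}/n$ and $\sigma=\sum_j\sigma_j$. By Proposition~\ref{prop:V}(iii), the centered $j$-th term of $V$ has log-moment generating function at most $C\theta^2\sigma_j^2$ when $|\theta|\sigma_j\kappa\le c$. H\"older's inequality with weights $\sigma_j/\sigma$ gives
\[
\log\E e^{\theta(V-\E V)}\le C\theta^2\sigma^2\qquad\text{for }|\theta|\sigma\kappa\le c .
\]
Part (i) follows from \eqref{eq:subgamma}.

Now let $p=p_*$, so that $h_j^{p-2}=k_j^{-1/2}$. Then $V=\sum_jw_j\sum_{Q\in\cQ_j}A_QA_Q'$ with $w_j=\sqrt{k_j}/n^2$.

\paragraph{Step 1: the variance.}
Write $\mu_Q=\E A_Q$ and $M_j^2=\sum_{Q\in\cQ_j}\mu_Q^2$. Let $Q\in\cQ_i$ contain $S\in\cQ_j$. Both $\E[A_Q\mid D_S]$ and $A_S$ are $1$-Lipschitz functions of $D_S$. Hence $c_{QS}:=\Cov(A_Q,A_S)$ satisfies $|c_{QS}|\le\Var D_S\le2L\lambda_j$. Moreover,
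\[
\Cov(A_QA_Q',A_SA_S')=c_{QS}^2+2\mu_Q\mu_Sc_{QS}.
\]
Disjoint cubes are independent, and $\sum_{S\subset Q}|\mu_Q\mu_S|$, summed also over $Q\in\cQ_i$, is at most $\sqrt{k_j/k_i}\,M_iM_j$. Therefore
\begin{align*}
\Var V&\lesssim\sum_{i\le j}w_iw_jk_j\lambda_j^2+\sum_{i\le j}w_iw_j\sqrt{\lambda_i\lambda_j}\,M_iM_j\\
&\le\frac1{n^2}\sum_{i\le j}\sqrt{k_i/k_j}+\Bigl(\sum_jw_j\lambda_j\Bigr)\Bigl(\sum_jw_jM_j^2\Bigr)
\ \lesssim\ \frac J{n^2}+\frac\kappa n\,\E V .
\end{align*}

\paragraph{Step 2: exponential moments.}
For $B\in\cQ_{j_0}$, let $W_{B,j}$ be the centered contribution to $V$ of the level-$j$ cubes inside $B$, and let $W_B=\sum_jW_{B,j}$. The $W_B$ are independent. By Proposition~\ref{prop:V}(iii),
\[
\log\E e^{\theta W_{B,j}}\le\frac{C\theta^2}{k_{j_0}n^2}\qquad\text{for }|\theta|\le cn/\kappa .
\]
The right side is bounded on this range, because $\kappa^2k_{j_0}\ge1$.

Let $G(x)=e^x+e^{-x}-2$ and $\theta_1=cn/(J\kappa)$. By convexity of $G$,
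\[
\E G(\theta_1W_B)\le\frac1J\sum_j\E G(J\theta_1W_{B,j})\le\frac{CJ^2\theta_1^2}{k_{j_0}n^2}.
\]
Since $e^{|x|}-1-|x|\le G(x)$, the exponential series gives, for $|\theta|\le\theta_1/J$,
\[
\E e^{\theta W_B}\le1+\frac{\theta^2}2\Var W_B+\frac{|\theta|^3}{\theta_1^3}\,\E G(\theta_1W_B)
\le1+\frac{\theta^2}2\Var W_B+\frac{CJ\theta^2}{k_{j_0}n^2}.
\]
Multiplying over $B$ and using Step 1,
\[
\log\E e^{\theta(V-\E V)}\le C\theta^2\Bigl(\frac J{n^2}+\frac\kappa n\E V\Bigr)\qquad\text{for }|\theta|\le\frac{cn}{J^2\kappa}.
\]
Part (ii) follows from \eqref{eq:subgamma} and $C\sqrt{t\kappa\,\E V/n}\le\frac12\E V+C't\kappa/n$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Upper Bound}\label{app:upper}

Put $r=K\max_i\rho_i$, where $K\ge1$ is a large constant. No other constant depends on $K$. Since $\|\Delta\|_p\le L$, we have $r_p^*\le L$, so we may assume $r\le1$. Then $\sqrt{t/N}\le\rho_3\le1/K$. In particular $N$ is large and $t/N$ is small.

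It suffices to find a statistic $T_0$ and a scale $a>0$ with three properties:
\begin{enumerate}[(a)]
\item the sensitivity of $T_0$ is at most $Ca/(KR)$;
\item $T_0\le Ca/K$ with probability at least $1-2e^{-3t}$ under $H_0$;
\item $T_0\ge ca-Ca/K$ with probability at least $1-2e^{-3t}$ under $H_1$.
\end{enumerate}
Indeed, $2e^{-3t}\le\omega/4$, so for large $K$ the statistic $T=4T_0/(ca)-1$ satisfies \eqref{eq:goal}.

\paragraph{The case $p=\infty$.}
Take the least $j\ge m_0$ with $h_j\le r/(2C_0)$, so that $k_j\asymp r^{-d/s}$. By Lemma~\ref{lem:bin}(i), $\|\Delta_j\|_\infty\ge r/(2C_0)$ under $H_1$. Let $T_0=\max_{Q\in\cQ_j}|D_Q|/\lambda_j$.

The sensitivity of $T_0$ is at most $k_j/n$, which is $\lesssim r/(KR)$ because $r\ge K\rho_6$. Put $u=t+\log k_j\lesssim t+\log(eN)$. Since $r\ge K(\rho_2\vee\rho_3)$, we have $u/\lambda_j\lesssim r^2/K^2$. By \eqref{eq:poisson} and a union bound, $|T_0-\|\Delta_j\|_\infty|\lesssim r/K$ with probability at least $1-e^{-3t}$. So (a)--(c) hold with $a=r$.

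\medskip
From now on $p<\infty$, and we verify (a)--(c) with $a=r^p$.

\paragraph{Step 1: parameters.}
Put $y=r^{s/(s+d/p)}$, so that $r\le y\le1$ and $y^{p+d/s}=r^p$. The inequalities $r\ge K\rho_i$ give
\begin{gather}
\frac{\sqrt{t\ell}\;r^{-d/(2s)}}N\le\frac{r^2}K,\qquad
R\Bigl(\frac{r^{-d/(2s)}}{N^{3/2}}+\frac{r^{-d/s}}{N^2}\Bigr)\le\frac{2r^2}K,\label{eq:dense}\\
\frac{Ry^{p-1}}N\le\frac{r^p}K,\qquad \one\{p>2\}\frac{ty^{p-2}}N\le\frac{r^p}K.\label{eq:spike}
\end{gather}
Also $\rho_2^p=h_*^p\sqrt{t/k_*}$, so $y^{p+d/s}\ge h_*^pk_*^{-1/2}=h_*^{p+d/s}k_*^{1/2}$. Hence
\begin{equation}\label{eq:room}
y\ge h_*N^{c}.
\end{equation}

Let $j_0$ be the least level with $k_{j_0}\ge k_*\vee t$, and write $\nu=\nu_{j_0}$. Then $j_0\ge m_0$, and $h_j\le\nu_j$ for all $j\ge j_0$. We distinguish two cases.

\emph{Case A:} $(C_0z_0\nu)^p\le c_1r^p/2$. Put $V=0$. Here $y\ge r\ge z_0\nu$.

\emph{Case B:} otherwise, so that $r\lesssim\nu$. If $t>k_*$, then $\nu\asymp\sqrt{t/N}\le r/K$, which is impossible for large $K$. So $t\le k_*$ and $\nu\asymp h_{j_0}\asymp h_*$. By \eqref{eq:room}, again $y\ge z_0\nu$. Let $j_1$ be the least $j\ge j_0$ with $(C_0h_j)^p\le c_1r^p/2$. Then $h_{j_1}\asymp r$ and $J=j_1-j_0+1\lesssim\log N$. Put $V=\sum_{j=j_0}^{j_1}h_j^{p-2}V_j$.

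In both cases let $T_0=U_{j_0,y}+V$.

\paragraph{Step 2: the signal.}
Under $H_1$, Lemma~\ref{lem:bin}(iii) gives
\[
c_1r^p\le\int_0^ypv^{p-1}\,|\{|\Delta|>v\}|\,dv .
\]
By Lemma~\ref{lem:bin}(i) at level $j_0$, the range $v\ge C_0z_0\nu$ contributes at most $CI_{j_0,y}$. In Case A, the remaining range contributes at most $c_1r^p/2$.

In Case B, the range $v\le C_0h_{j_1}$ contributes at most $c_1r^p/2$. Cover what is left by the intervals $[C_0h_j,C_0h_{j-1}]$ for $j_0<j\le j_1$, and by $[C_0h_{j_0},C_0z_0\nu]$ for $j=j_0$. By Lemma~\ref{lem:bin}(i) and Proposition~\ref{prop:V}(ii), the $j$-th interval contributes at most
\[
Ch_j^p\,|\{|\Delta_j|>h_j\}|\le Ch_j^{p-2}\int(|\Delta_j|\wedge\nu_j)^2\le4Ch_j^{p-2}\,\E V_j .
\]
So in both cases
\begin{equation}\label{eq:signal}
I_{j_0,y}+\E V\gtrsim r^p .
\end{equation}

\paragraph{Step 3: the fluctuations.}
Apply Proposition~\ref{prop:U} with $\tau=t$. The quantity $\nu^p\sqrt{t/k_{j_0}}$ is of order $\rho_2^p$ if $t\le k_*$, and of order $(t/N)^{p/2}\le\rho_3^p$ otherwise. Together with \eqref{eq:spike}, this gives $\mathcal E\lesssim r^p/K$.

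In Case B, \eqref{eq:dense} gives $\sqrt{tk_{j_1}}/n\lesssim r^2/K$, so $\sqrt t\,\kappa\lesssim1$. If $p\ne p_*$, the sum in Proposition~\ref{prop:multi}(i) is geometric with ratio different from one. It is bounded by a multiple of its two end terms, so the deviation of $V$ is at most
\[
C\Bigl(\frac{h_*^{p-2}\sqrt{tk_*}}n+\frac{r^{p-2}\sqrt{tk_{j_1}}}n\Bigr)\lesssim\rho_2^p+\frac{r^p}K\lesssim\frac{r^p}K .
\]
If $p=p_*$, we use Proposition~\ref{prop:multi}(ii). Here $\rho_1^p=\sqrt{t\ell}/N$, so $\sqrt{tJ}/n\lesssim\rho_1^p$. The remaining term $tJ^2\kappa/n$ has two parts. By \eqref{eq:room} and \eqref{eq:spike},
\[
\frac{tJ^2k_{j_0}^{-1/2}}n\asymp\frac{tJ^2h_*^{p-2}}n\lesssim\frac{ty^{p-2}}n\lesssim\frac{r^p}K .
\]
Since $r\lesssim h_*$,
\[
\frac{tJ^2\sqrt{k_{j_1}}}{n^2}\lesssim\frac{\sqrt t}n\,J^2r^2\lesssim\rho_1^p .
\]
Thus, for every $p$, $|V-\E V|\le\frac12\E V+Cr^p/K$ with probability at least $1-e^{-3t}$. With \eqref{eq:signal}, this proves (b) and (c).

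\paragraph{Step 4: the sensitivity.}
The sensitivity of $U_{j_0,y}$ is $\lesssim y^{p-1}/n\lesssim r^p/(KR)$, by \eqref{eq:spike}. The sensitivity of $V$ is at most a constant times
\[
\sum_jh_j^{p-2}\frac{\sqrt{k_j}}{n^{3/2}}+\sum_jh_j^{p-2}\frac{k_j}{n^2}.
\]
Both sums are geometric. A sum whose ratio exceeds one is bounded by a multiple of its last term, which is $\lesssim r^p/(KR)$ by \eqref{eq:dense}. A ratio of at most one occurs only when $p>2$. Such a sum is at most $J$ times its first term, and so it is $\lesssim Jh_*^{p-1}/n\lesssim y^{p-1}/n$ by \eqref{eq:room}. This proves (a). \qed

\subsection{Proof of Lemma~\ref{lem:obstruct}}\label{app:obstruct}

Suppose that a private test has errors at most $\gamma$ and $\beta$ at separation $r$.

(i) The type~II error under $\bar P$ is at most $\beta+\eta\omega/2$. Consider the rejection event if $\omega=\gamma$, and the acceptance event otherwise. Its probabilities under the two laws are numbers $a$ and $b$ with $b\le2\omega$ and $a-b\ge\eta/2$. By data processing, one of the two divergences is at least
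\[
\KL(\mathrm{Ber}(a)\|\mathrm{Ber}(b))\ge\max\Bigl\{\frac{\eta^2}2,\ \frac\eta2\log\frac1{2\omega}-\log2\Bigr\}\ge c_\eta t .
\]
This is a contradiction.

(ii) Suppose that $\omega=\gamma$. In the other case, exchange the two laws and replace $\varphi$ by $1-\varphi$. Put $\theta=\eta/2$. By Markov's inequality, $\Pbb(d_H>\theta R)<\eta/2$. Iterating \eqref{eq:dp} on the complementary event gives
\[
1-\beta\le\E_{\bar P}\varphi<\frac\eta2+e^{\varepsilon\theta R}(\gamma+\delta_*)-\delta_* .
\]
By the definition of $R$ and the weighted arithmetic--geometric mean inequality,
\[
e^{\varepsilon\theta R}(\gamma+\delta_*)=(1+\delta_*)^\theta(\gamma+\delta_*)^{1-\theta}\le\gamma+\delta_*+\theta .
\]
Hence $1-\beta<\gamma+\eta$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:tree}}\label{app:tree}

For $i_0\le j\le i_1$, mark each cube of $\cQ_j$ independently with probability $\pi_j$. Independently, switch each $B\in\cQ_{i_0}$ on with probability $1/2$. Call a cube \emph{used} if it is marked, has no marked ancestor, and lies in a cube $B$ that is on. The used cubes are disjoint. Let $\Delta=\sum\pm e_Q$, summed over the used cubes with independent fair signs, and let $\Delta_B$ be its restriction to $B$.

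\paragraph{Separation.}
Put $a=\alpha^p\|\phi\|_p^p$. A cube of level $j$ is used with probability at least $\pi_j/4$, so $\E\|\Delta\|_p^p\ge aS/4$. The variables $\|\Delta_B\|_p^p$ are independent and at most $ah_{i_0}^p/k_{i_0}$. By the Chernoff bound, for large $C_\eta$,
\[
\Pbb(\|\Delta\|_p^p<aS/8)\le\exp(-k_{i_0}h_{i_0}^{-p}S/32)\le\eta\omega/2 .
\]

\paragraph{Divergences.}
The likelihood ratio of $\bar P$ with respect to $P_0$ is $\prod_B\cL_B$, where
\[
\cL_B=\E_{\Delta_B}\prod_{i=1}^N\{1+\Delta_B(X_i)\}.
\]
Because of the switch, $\cL_B\ge1/2$. Condition on the cube of $\cQ_{i_0}$ in which each record falls. Under $P_0$, the $\cL_B$ are then independent with mean one. So the two divergences are $\sum_B\E_0[\cL_B\log\cL_B]$ and $-\sum_B\E_0\log\cL_B$. For $x\ge1/2$,
\begin{equation}\label{eq:logs}
x\log x-x+1\le(x-1)^2,\qquad-\log x+x-1\le(x-1)^2 .
\end{equation}
Hence both divergences are at most $\sum_B(\E_0\cL_B^2-1)$.

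For $Q\in\cQ_j$, put $u_j=N\|e_Q\|_2^2\le\alpha^2Nh_j^2/k_j$. This is at most one because $k_j\ge k_*$. Let $\Delta_B'$ be an independent copy of $\Delta_B$. By orthogonality, only cubes used in both copies contribute to $\langle\Delta_B,\Delta_B'\rangle$, and such cubes are marked in both. Therefore
\begin{align*}
\E_0\cL_B^2=\E(1+\langle\Delta_B,\Delta_B'\rangle)^N
&\le\E e^{N\langle\Delta_B,\Delta_B'\rangle}\\
&\le\prod_j\{1+\pi_j^2(\cosh u_j-1)\}^{k_j/k_{i_0}}
\le\exp(\alpha^4t/k_{i_0}).
\end{align*}
The last step uses $\cosh u-1\le u^2$ for $u\le1$ and the first hypothesis. The second hypothesis implies $t\le k_{i_0}$, since $S\le h_{i_0}^p$. So both divergences are at most $2\alpha^4t$. For small $\alpha$, Lemma~\ref{lem:obstruct}(i) applies. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Lower Bound}\label{app:lower}

We show that $r_p^*\gtrsim1\wedge\rho_i$ for each $i$. The constant $\alpha$ is taken small throughout.

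\paragraph{The term $\rho_3$.}
For a fixed $\Delta$, \eqref{eq:logs} bounds both divergences by $N\|\Delta\|_2^2$. First take $\Delta=(1\wedge\sqrt{t/N})\,e_{[0,1]^d}$. Then take $\Delta=e_Q$ at the least level $j\ge0$ with $Nh_j^2/k_j\le t$. In both cases $N\|\Delta\|_2^2\le\alpha^2t$. The two $L_p$ norms are of order $1\wedge\sqrt{t/N}$ and $(1\wedge t/N)^{(s+d/p)/(2s+d)}$. Lemma~\ref{lem:obstruct}(i) gives $r_p^*\gtrsim1\wedge\rho_3$.

In particular $r_p^*\gtrsim1$ when $N$ is bounded or $t\ge N$. For $\rho_1$ and $\rho_2$ we may therefore assume that $N$ is large and $t\le N$.

\paragraph{The term $\rho_1$ with $\ell=1$, and $\rho_2$ for $p<\infty$.}
We have
\[
\rho_1=h_*(t/k_*)^{s/(4s+d)},\qquad\rho_2=h_*(t/k_*)^{1/(2p)},\qquad\sqrt{t/N}=h_*(t/k_*)^{1/2}.
\]
Let $c_2$ be a small constant. If $t\ge c_2k_*$, both terms are $\lesssim\sqrt{t/N}$ and we are done. Otherwise apply Proposition~\ref{prop:tree} with a single level.

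For $\rho_1$ it suffices to treat $p=1$, since $\|\Delta\|_p\ge\|\Delta\|_1$. Take the least $j$ with $h_j\le\rho_1$, and $\pi_j=1/2$. Then $k_j\ge k_*$, $N^2h_j^4/k_j\le t$ and $k_j\pi_j\ge C_\eta t$. Also $S\asymp\rho_1$.

For $\rho_2$, take the least $j$ with $k_j\ge k_*$, and $\pi_j=\sqrt{t/k_j}\le1/2$. Then
\[
N^2\pi_j^2h_j^4/k_j=t(Nh_j^2/k_j)^2\le t,\qquad k_j\pi_j=\sqrt{tk_j}\ge C_\eta t,
\]
and $S\asymp\rho_2^p$.

\paragraph{The term $\rho_1$ at $p=p_*$.}
Here $\rho_1^p=\sqrt{t\ell}/N$, and direct calculation gives
\[
(\rho_3/\rho_1)^{2p}=\frac{t^{(2s+2d)/(2s+d)}}{k_*\ell}.
\]
Fix $\vartheta$ with $(2s+d)/(2s+2d)<\vartheta<1$. If $t\ge k_*^\vartheta$, then $\rho_1\lesssim\rho_3$ and we are done.

Otherwise let $i_0$ be the least level with $k_{i_0}\ge k_*$. Use the $J=\lfloor c\log N\rfloor$ levels starting at $i_0$, with
\[
\pi_j=\sqrt{t/J}\;h_j^{-p}/N .
\]
Since $h_j^{4-2p}=k_j$, the first hypothesis of Proposition~\ref{prop:tree} holds with equality, and $S=\sqrt{tJ}/N$. Next, $h_{i_0}^{-p}/N\asymp k_*^{-1/2}$. For small $c$ and large $N$ this gives
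\[
\sum_j\pi_j\lesssim k_*^{-(1-\vartheta)/2}\,2^{Jsp}=o(1),\qquad k_{i_0}h_{i_0}^{-p}S\asymp\sqrt{tJk_*}\gg t .
\]
So the proposition applies, and $r_p^*\gtrsim S^{1/p}\asymp\rho_1$.

\paragraph{The term $\rho_2$ for $p=\infty$.}
Take the least $j$ with $Nh_j^2/k_j\le\log(eN)$. Let $\Delta=e_Q$, with $Q$ uniform in $\cQ_j$. Then $\|\Delta\|_\infty\asymp\rho_2$ and
\[
\chi^2(\bar P\|P_0)\le\exp(N\|e_Q\|_2^2)/k_j\le(eN)^{\alpha^2}/k_j .
\]
For small $\alpha$ this tends to zero as $N\to\infty$. So for large $N$ the total variation distance is less than $\eta$, and no test has the required errors.

\paragraph{The terms $\rho_4$ and $\rho_5$.}
Let $\Delta=\sum_{Q\in\cQ_j}\pm e_Q$ with independent fair signs, so that $\|\Delta\|_p\asymp h_j$. The cell labels of the records have the same law under $P_0$ and $\bar P$, and we couple them to be equal. Given the labels, different cells are independent under both laws.

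Consider a cell containing $n_Q$ records, and put $x=k_j\|e_Q\|_2^2\le\alpha^2h_j^2$. Its two conditional laws satisfy
\[
1+\chi^2=\tfrac12\{(1+x)^{n_Q}+(1-x)^{n_Q}\}\le\exp(n_Q^2x^2/2),
\]
and they are equal if $n_Q\le1$. Since $\KL\le\log(1+\chi^2)$, \eqref{eq:marton} couples them at expected Hamming cost at most $\frac12x\,n_Q^{3/2}\one\{n_Q\ge2\}$.

Put $\lambda=N/k_j$. Then $\E n_Q=\lambda$ and $\E[n_Q^2\one\{n_Q\ge2\}]\le2\E[n_Q(n_Q-1)]\le2\lambda^2$. With the Cauchy--Schwarz inequality, this gives $\E[n_Q^{3/2}\one\{n_Q\ge2\}]\le2(\lambda^2\wedge\lambda^{3/2})$. Summing over cells,
\[
\E d_H\le\alpha^2h_j^2\Bigl(\frac{N^2}{k_j}\wedge\frac{N^{3/2}}{\sqrt{k_j}}\Bigr).
\]
Take the least $j\ge0$ with $h_j\le\rho_4\vee\rho_5$. Then $\E d_H\le\alpha^2R$, and Lemma~\ref{lem:obstruct}(ii) gives $r_p^*\gtrsim1\wedge(\rho_4\vee\rho_5)$.

\paragraph{The term $\rho_6$.}
Take $\Delta=e_Q$ at the least level $j\ge0$ with $Nh_j/k_j\le R$. Coupling each record maximally gives $\E d_H=N\|\Delta\|_1/2\le\alpha R$. Since $\|\Delta\|_p\asymp1\wedge\rho_6$, Lemma~\ref{lem:obstruct}(ii) completes the proof. \qed

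\subsection{Proofs of Proposition~\ref{prop:single} and Theorems~\ref{thm:besov} and~\ref{thm:adapt}}\label{app:besov}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Write $\nu=\nu_j$, so that $\nu\ge x$. By \eqref{eq:adm}, $\sqrt{\tau k}\le c_*nx^2\le k$. Hence $\tau\le k$, and then $\tau\le\sqrt{\tau k}\le c_*n$. Let
\[
T_0=\one\{y\ge z_0\nu\}\,U_{j,y}+x^{p-2}V_j .
\]
By Propositions~\ref{prop:U} and~\ref{prop:V} and by \eqref{eq:adm}, its sensitivity is at most $Cc_*x^p/R$.

Since $p\le2$ and $\nu\ge x$, the error in Proposition~\ref{prop:U} satisfies
\[
\mathcal E=\nu^{p-2}\sqrt{\tau k}/n\le c_*x^p .
\]
By Proposition~\ref{prop:V}(iii) and \eqref{eq:subgamma}, with probability at least $1-e^{-3\tau}$,
\[
|V_j-\E V_j|\lesssim\frac{\sqrt{\tau k}}n+\frac\tau n+\frac{\tau k}{n^2}\lesssim c_*x^2 .
\]

Suppose that $\int(|\Delta_j|\wedge y)^p\ge x^p$. We have $|\Delta_j|\wedge y\le z_0(|\Delta_j|\wedge\nu)$ except where both $y\ge z_0\nu$ and $|\Delta_j|\ge z_0\nu$. So there are two possibilities. Either $y\ge z_0\nu$ and $I_{j,y}\ge x^p/2$, or $\int(|\Delta_j|\wedge\nu)^p\gtrsim x^p$. In the second case, Jensen's inequality and Proposition~\ref{prop:V}(ii) give $\E V_j\gtrsim x^2$.

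Thus, with probability at least $1-2e^{-3\tau}$, we have $T_0\ge(c-Cc_*)x^p$ under this alternative and $T_0\le Cc_*x^p$ when $f=g$. For small $c_*$, take $T_{j,x,y}=4T_0/(cx^p)-1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:besov} and~\ref{thm:adapt}]
Let $\tau\ge t$. Let $r$ be $K$ times the maximum in \eqref{eq:besov}, with $t$ replaced by $\tau$ and $R$ unchanged. As before, we may assume $r\le1$. Put $y_0=r^{s'/(s'+d/p)}$, which lies in $[r,1]$.

Under $H_1$ we have $\int(|\Delta|\wedge y_0)^p\gtrsim r^p$. If $s'>0$, this is Lemma~\ref{lem:bin}(iii) with $s'$ in place of $s$. If $s'=0$, it holds because $y_0=1$ and $|\Delta|\le L$. By Lemma~\ref{lem:bin}(ii), there is $c\le1$ such that
\[
\int(|\Delta_j|\wedge y_0)^p\ge(cr)^p\qquad\text{whenever }j\ge m_0\text{ and }h_j\le cr .
\]
Round $cr$ down to a power of two $x$, and round $y_0$ up to a power of two $y$. Take the least $j\ge m_0$ with $h_j\le cr$ and $k_j\ge nx^2$. Then $k_j\lesssim r^{-d/s}+nr^2$. Using $r\le y_0\le1$, the left side of \eqref{eq:adm} is at most a constant times
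\[
\frac{\sqrt\tau\,r^{-d/(2s)}}N+r\sqrt{\frac\tau N}+\frac{Rr^{-d/(2s)}}{N^{3/2}}+\frac{Rr^{-d/s}}{N^2}+\frac{Ry_0^{p-1}r^{2-p}}N .
\]
These five terms correspond to the five terms of \eqref{eq:besov}, and each is at most $r^2/K$. So \eqref{eq:adm} holds for large $K$. With $\tau=t$, the statistic $T_{j,x,y}$ satisfies \eqref{eq:goal}. This proves the upper bound in Theorem~\ref{thm:besov}.

For Theorem~\ref{thm:adapt}, note that \eqref{eq:adm} forces $k_j\le n^2$ and $n^{-1/2}\le x\le y\le1$. The number $G$ of triples in this range with $x$ and $y$ powers of two is $O(\log^3(eN))$. Put $\tau=t+\log(1+G)$. Let $T$ be the maximum of $T_{j,x,y}$ over those triples that satisfy the hypotheses of Proposition~\ref{prop:single}. If there is no such triple, always accept.

The statistic $T$ does not depend on $s$ or $q$, and its sensitivity is at most $1/(4R)$. Under $H_0$, $\Pbb(T>0)\le2Ge^{-3\tau}\le\omega/4$. Under $H_1$, the triple constructed above is included in the maximum, so $\Pbb(T<1)\le\omega/4$. Thus \eqref{eq:goal} holds.
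\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:besov}]
Let $\Delta$ be a signed sum of bumps of height $a$ on cubes of a single level $j$, and let these cubes have total volume $w$. Then $\|\Delta\|_q\lesssim aw^{1/q}$, and the $m$-th derivatives of $\Delta$ have $L_q$ norm $\lesssim aw^{1/q}2^{jm}$. Hence
\[
\|\nabla_v^m\Delta\|_q\lesssim aw^{1/q}\{1\wedge(2^j|v|)^m\},\qquad\text{and so}\qquad\|\Delta\|_{B^s_{q,\infty}}\lesssim aw^{1/q}2^{js}.
\]
The alternatives used in Appendix~\ref{app:lower} for $\rho_1$, $\sqrt{t/N}$, $\rho_4$ and $\rho_5$ are of this form, with $a\le\alpha h_j$. For small $\alpha$ they lie in $\cB^d_{s,q}(L)$, so those four lower bounds carry over.

For the last term, take a single bump of height $a=\alpha2^{-js'}$, at the least level $j\ge0$ with $N2^{-j(s'+d)}\le R$. Its Besov norm is $\lesssim\alpha2^{j(s-d/q-s')}\le\alpha$. The maximal coupling has $\E d_H\le\alpha R$, and
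\[
\|\Delta\|_p\asymp(1\wedge R/N)^{(s'+d/p)/(s'+d)} .
\]
Lemma~\ref{lem:obstruct}(ii) gives the bound.

Finally, $W^{s,2}$ embeds in $B^s_{2,\infty}$, so the upper bound holds over Sobolev balls. For the lower bound, interpolation between $L_2$ and $W^{m,2}$ gives $\|\Delta\|_{W^{s,2}}\lesssim aw^{1/2}2^{js}$, so the same alternatives can be used.
\end{proof}

\end{document}
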